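\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[The range of validity of the HTW-Conjecture]{The exact range of validity of the Hambleton-Taylor-Williams Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\SL}{SL}
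\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\begin{abstract}
I. Hambleton, L. Taylor and B. Williams conjectured that $G_n(RG)$, for $G$ finite and $R$ noetherian, is an explicit direct sum indexed by the rational irreducible representations of $G$. The groups $S_5$ and $\SL(2,\F_3)$ are known counterexamples. In this paper we determine, in terms of decomposition numbers and Schur indices, exactly which finite groups satisfy the conjecture. All of them are solvable, and the smallest counterexample has order $12$. For $R=\Z$ and every finite group we prove that in each positive degree $G_n(\Z G)$ embeds into the conjectured sum, as suggested by J. Semikina, and we compute the cokernel. In degree $0$ an embedding need not exist.
\end{abstract}

\maketitle

\section*{Introduction}

Lenstra \cite{Le} showed that for a finite abelian group $G$ and a noetherian ring $R$ the group $G_0(RG)$ is the direct sum of the groups $G_0(R\otimes \Z[\zeta_{|C|},1/|C|])$, with one summand for each cyclic quotient $C$ of $G$. Webb \cite{We1} carried this over to higher $G$-theory, and Hambleton, Taylor and Williams \cite{HTW} proposed a version for all finite groups. Their formula is known for nilpotent groups \cite{HTW}, \cite{We3}, for groups of square-free order \cite{We2}, and for $G_0(\Z G)$ when $G$ has odd order and cyclic Sylow subgroups \cite{LaWe}.

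To recall the formula, let $X(G)$ be the set of isomorphism classes of rational irreducible representations of a finite group $G$. For a complex irreducible character $\chi\in\Irr(G)$ put
\[\omega_\chi=|G:\ker\chi|/\chi(1).\]
For $\rho\in X(G)$ put $\omega_\rho=\omega_\chi$, where $\chi$ is any constituent of $\rho$, and let $\Lambda_\rho$ be a maximal $\Z[1/\omega_\rho]$-order in the division algebra $D_\rho=\End_{\Q G}(\rho)$. The following formula is called the HTW-decomposition.

\begin{conjecture*}[Hambleton-Taylor-Williams]
For every noetherian ring $R$ and every $n\ge0$,
\[G_n(RG)\cong\bigoplus_{\rho\in X(G)}G_n(R\otimes\Lambda_\rho).\]
\end{conjecture*}

Webb and Yao \cite{WeY} disproved this for $S_5$, and Semikina \cite{Sem1} for the solvable group $\SL(2,\F_3)$. Both arguments compare the rank $R(G)$ of $G_1(\Z G)$, known from work of Keating \cite{Ke}, with the predicted rank $P(G)$. Semikina also proved that $P(G)\ge R(G)$ for all $G$. She suggested that the conjecture might hold for groups of odd order, and that $G_n(\Z G)$ might always embed into $\bigoplus_\rho G_n(\Lambda_\rho)$. Later she showed \cite{Sem2} that the conjecture predicts correctly the torsion of $G_1(\Z G)$ and the rank of $G_n(\Z G)$ for $n\neq1$.

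In this paper we give a necessary and sufficient condition for a finite group to satisfy the conjecture. Every simple $\Z G$-module $S$ is an $\F_pG$-module for some prime $p$. We call $S$ \emph{exceptional} if it is not projective over $\F_p[G/\ker S]$. Let $\cE(G)$ be the finite set of isomorphism classes of exceptional modules, and let $\F_S$ be the finite field $\End_{\Z G}(S)$. Following \cite{Sem1}, we call $\chi$ or $\rho$ \emph{$p$-special} if $p$ does not divide $\omega_\chi$ or $\omega_\rho$. The restriction $\chi^\circ$ of a $p$-special character to the $p$-regular elements is an irreducible Brauer character. We write $d_{\psi\chi}$ for its multiplicity in $\psi^\circ$.

\begin{customthm}{A}\label{A}
For a finite group $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] The HTW-decomposition holds for all noetherian rings $R$ and all $n\ge0$.
\item[(b)] It holds for $n=0$ and all commutative regular noetherian rings $R$.
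\item[(c)] The set $\cE(G)$ is empty, and for every prime $p$, every $p$-special $\chi$ and every $\psi\in\Irr(G)$, the $p$-part of the Schur index $m_{\Q(\chi)}(\psi)$ divides $d_{\psi\chi}$.
\end{enumerate}
\end{customthm}

For integer coefficients the Schur indices play no role, and we obtain a corrected form of the conjecture that is valid for all groups.

\begin{customthm}{B}\label{B}
Let $G$ be any finite group. For every $n\ge1$ there is an exact sequence
\[0\to G_n(\Z G)\to\bigoplus_{\rho\in X(G)}G_n(\Lambda_\rho)\to\bigoplus_{S\in\cE(G)}K_{n-1}(\F_S)\to0,\]
and in degree $0$ there is an exact sequence
\[\Z^{\cE(G)}\to G_0(\Z G)\to\bigoplus_{\rho\in X(G)}G_0(\Lambda_\rho)\to0.\]
\end{customthm}

Recall that $K_{2j}(\F_q)=0$ and $K_{2j-1}(\F_q)\cong\Z/(q^j-1)$ for $j\geq1$. So for $R=\Z$ the HTW-decomposition holds for every group in all odd degrees $n\ge3$. Moreover $P(G)-R(G)=|\cE(G)|$, and the decomposition holds in all degrees if and only if $P(G)=R(G)$. The two theorems have the following consequences.

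\begin{customthm}{C}\label{C}
\leavevmode
\begin{enumerate}
\item[(i)] For $R=\Z$ the HTW-decomposition fails, in degree $1$ and in all even degrees $n\ge4$, for every non-solvable group and for a group of odd order $375$.
\item[(ii)] For $R=\Z$ it holds in all degrees for every metabelian group.
\item[(iii)] For the dicyclic group of order $12$ it fails for some commutative ring $R$. No smaller group is a counterexample.
\item[(iv)] For $G=\SL(2,\F_3)\times C_{59}$ the group $G_0(\Z G)$ does not embed into $\bigoplus_\rho G_0(\Lambda_\rho)$.
\end{enumerate}
\end{customthm}

The proofs for abelian and nilpotent groups \cite{Le}, \cite{HTW} modify a module by letting $g\in G$ act through its $\pi$-part $g_\pi$, for a set of primes $\pi$. In general $g\mapsto g_\pi$ is not a homomorphism, but it still acts on characters as an Adams operation. In Section 1 we use it to build a unitriangular matrix. In Section 2 we realize this matrix by bimodules and prove that (c) implies (a). Section 3 completes the proof of Theorem~\ref{A}. Theorems~\ref{B} and~\ref{C} are proved in Sections 4 and 5.

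\section{Special representations and Adams operations}

Noetherian means left noetherian, modules are finitely generated, and $\otimes$ means $\otimes_\Z$ unless a ground field is understood. We use Quillen's additivity, d\'evissage and localization theorems \cite{Qu} freely. Characters take values in $\overline\Q\subset\mathbb C$. For each $p$ we fix an embedding $\overline\Q\to\overline\Q_p$ in order to define Brauer characters.

\subsection{The description of the conjectured sum}

Let $e_\rho\in\Q G$ be the central idempotent of $\rho$, and let $\varepsilon_p$ be the sum of the $e_\rho$ with $\rho$ $p$-special. Choose a maximal order $M$ of $\Q G$ containing $\Z G$ and put
\[\Lambda=\prod_{\rho\in X(G)}e_\rho M[1/\omega_\rho].\]
The map $g\mapsto g^{-1}$ identifies $e_\rho\Q G$ with its opposite, so $e_\rho\Q G$ is a matrix ring over $D_\rho$. Hence $e_\rho\Lambda$ is Morita equivalent to $\Lambda_\rho$ \cite[\S21]{Re}, and the right-hand side of the conjecture is $G_n(R\otimes\Lambda)$.

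For a simple $\Z G$-module $S$ let $A_S$ be the image of $\Z G$ in $\End_\Z(S)$. It is a matrix ring over $\F_S$. The next lemma is a ring-theoretic form of the results of \cite[Section 3]{Sem1}.

\begin{lemma}\label{special}
Let $p$ be a prime.
\begin{enumerate}
\item[(i)] If $\rho$ is $p$-special, then $\Z_p\otimes e_\rho\Lambda=e_\rho\Z_pG$, and this is a product of matrix rings over valuation rings of unramified extensions of $\Q_p$.
\item[(ii)] The map $\Z G\to\Lambda/p\Lambda$ is onto and identifies $\Lambda/p\Lambda$ with $\prod_SA_S$, where $S$ runs over the non-exceptional simple $\F_pG$-modules. The irreducible Brauer characters occurring in these modules are the $\chi^\circ$ with $\chi$ $p$-special, and these are pairwise distinct.
\item[(iii)] $\Z_{(p)}\otimes\Lambda=\varepsilon_p\Z_{(p)}G\times(1-\varepsilon_p)\Q G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Brauer-Nesbitt theory of blocks of defect zero \cite[\S16.4]{Se}, \cite[\S56]{CuRe}. For a finite group $H$, a block of $\Z_pH$ has a simple module that is projective over $\F_pH$ if and only if it contains a character $\chi$ with $p\nmid|H|/\chi(1)$. In that case $\Q_p(\chi)$ is unramified, the block is a matrix ring over its valuation ring, and $\chi$ vanishes on elements of order divisible by $p$.

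If $\rho$ is $p$-special, then $e_\rho\Z_pG$ is a product of such blocks for $H=G/\ker\rho$. In particular it is a maximal order, which proves (i).

Let $S$ be a simple $e_\rho\Z_pG$-module. It is projective over $\F_pH$, so its kernel in $H$ has order prime to $p$. Comparing characters shows that this kernel acts trivially in $\rho$. Thus $\ker S=\ker\rho$, and $S$ is not exceptional. Moreover $S$ determines $H$ and the block, and therefore $\rho$. Conversely, a non-exceptional $S$ lies in a block of defect zero of $G/\ker S$, and the characters of that block are $p$-special. Now (ii) follows from (i) and the Chinese remainder theorem, and (iii) follows from (ii) by Nakayama's lemma.
\end{proof}

If $\cE(G)$ is empty, then by (ii) the decomposition numbers at $p$ are determined by the identities
\begin{equation}\label{decomp}
\psi^\circ=\sum_{\xi\ p\text{-special}}d_{\psi\xi}\,\xi^\circ .
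\end{equation}
So in this case they do not depend on the embedding $\overline\Q\to\overline\Q_p$, and they are invariant under the simultaneous action of $\Gal(\overline\Q/\Q)$ on both indices.

\subsection{A unitriangular matrix}

For a class function $\theta$ let $\Psi^k\theta(g)=\theta(g^k)$. By Newton's formulas, if $\psi$ is a character, then $\Psi^k\psi$ is an integral combination of products of exterior powers of $\psi$ of total degree $k$. For a set of primes $\pi$ let $\theta^\pi(g)=\theta(g_\pi)$. Then $\theta^\pi=\Psi^k\theta$ for any $k\geq1$ with
\begin{equation}\label{k}
k\equiv1\pmod{|G|_\pi},\qquad k\equiv0\pmod{|G|_{\pi'}}.
\end{equation}

Fix an auxiliary integer $u\ge1$. It will be $1$ in all applications outside Section 4.1. Let $\pi(\chi)$ be the set of prime divisors of $u\omega_\chi$, and define
\[a_{\chi\psi}=\langle\psi^{\pi(\chi)},\chi\rangle\in\Z,\qquad\chi,\psi\in\Irr(G).\]
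These integers are invariant under the simultaneous action of $\Gal(\overline\Q/\Q)$.

\begin{lemma}\label{triangular}
\leavevmode
\begin{enumerate}
\item[(i)] We have $a_{\chi\chi}=1$. If $\psi\ne\chi$ and $a_{\chi\psi}\ne0$, then $\ker\psi\subsetneq\ker\chi$.
\item[(ii)] The virtual character $\sum_\psi a_{\chi\psi}\overline\psi$ has values in $\Q(\chi)$ and vanishes outside the $\pi(\chi)$-elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi=\pi(\chi)$. Since $\psi^\pi$ is a virtual character of $G/\ker\psi$, the condition $a_{\chi\psi}\ne0$ forces $\ker\psi\subseteq\ker\chi$. If the kernels are equal, we may assume that they are trivial. Then $\chi$ has defect zero at every prime outside $\pi$, so $\chi(g)=0$ unless $g=g_\pi$. Hence $a_{\chi\psi}=\langle\psi,\chi\rangle$, which proves (i). Part (ii) follows from the second orthogonality relation and the formula
\[\sum_\psi a_{\chi\psi}\overline{\psi(h)}=\frac1{|G|}\sum_{g\in G}\overline{\chi(g)}\sum_\psi\psi(g_\pi)\overline{\psi(h)}.\qedhere\]
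\end{proof}

For a number field $F\supseteq\Q(\chi)$ let $A_\chi$ be the simple component of $FG$ belonging to $\chi$, and let $[\chi]$ be its class in the Brauer group of $F$. The index of $[\chi]$ is the Schur index $m_F(\chi)$, which divides $|G|$. Let $i(\chi,\psi)$ be the index of $[\chi]-[\psi]$ over $\Q(\chi,\psi)$. This is the Schur index over $\Q$ of the character $\chi\times\overline\psi$ of $G\times G$.

We recall two standard facts. The $\ell$-part of the index of a Brauer class is the index of its $\ell$-primary component. A character with values in a field $F$ is afforded by an $FG$-module if and only if the multiplicity of each irreducible $\psi$ is divisible by $m_F(\psi)$ \cite[\S12.2]{Se}.

\begin{lemma}\label{schur}
\leavevmode
\begin{enumerate}
\item[(i)] The index of $[\chi]-k[\psi]$ over $\Q(\chi,\psi)$ divides $\langle\Psi^k\psi,\chi\rangle$.
\item[(ii)] If $\ell\in\pi(\chi)$, then the $\ell$-part of $i(\chi,\psi)$ divides $a_{\chi\psi}$.
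\item[(iii)] If $\chi$ is $p$-special, then $[\chi]$ has order prime to $p$. Consequently $i(\chi,\psi)$ and $m_{\Q(\chi)}(\psi)$ have the same $p$-part.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F=\Q(\chi,\psi)$. It suffices to show that the index divides $c=\langle\eta,\chi\rangle$ whenever $\eta$ is a product of exterior powers of $\psi$ of total degree $k$. We may assume that $c>0$.

There is a homomorphism $S_k\to(A_\psi^{\otimes k})^\times$ which, when $A_\psi$ is split as $\End(V)$, becomes the permutation action on $V^{\otimes k}$ \cite[\S10]{KMRT}. The antisymmetrizer of a suitable Young subgroup gives an idempotent $e\in A_\psi^{\otimes k}$. The algebra $C=eA_\psi^{\otimes k}e$ has class $k[\psi]$, and the homomorphism $FG\to C$, $g\mapsto eg^{\otimes k}$, affords $\eta$ after splitting. Let $f\in C$ be the image of the identity of $A_\chi$. Then $fCf$ has degree $c\chi(1)$ and contains $A_\chi$. The centralizer of $A_\chi$ in $fCf$ has degree $c$ and class $k[\psi]-[\chi]$. This proves (i).

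(ii) Choose $k$ as in \eqref{k} for $\pi=\pi(\chi)$. Then $[\chi]-k[\psi]$ and $[\chi]-[\psi]$ have the same $\ell$-primary component, so (i) applies.

(iii) Take $u=1$, $\psi=\chi$ and $k$ as in (ii). Since $a_{\chi\chi}=1$, part (i) gives $[\chi]=k[\chi]$. The $p$-primary component of $k[\chi]$ is zero.
\end{proof}

\section{Comparing the two sides of the conjecture}

In this section we construct a map $G_n(RG)\to G_n(R\otimes\Lambda)$ as the difference of two maps induced by exact functors. We need the following classical result \cite[\S16.2]{Se}.

\begin{theorem}[Brauer]\label{projective}
Let $K$ be a finite extension of $\Q_p$ with valuation ring $W$. A virtual character of $G$ that has values in $K$ and vanishes on all elements of order divisible by $p$ is a difference of characters of projective $WG$-modules.
\end{theorem}

\begin{proposition}\label{key}
Let $u,m\ge1$ be such that $i(\chi,\psi)$ divides $m\,a_{\chi\psi}$ for all $\chi,\psi\in\Irr(G)$. Let $R$ be a noetherian ring in which $u$ is invertible, and put $C_n=\bigoplus_{S\in\cE(G)}G_n(R\otimes\F_S)$. Then, after tensoring all terms with $\Z[1/m]$, there is an exact sequence
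\[\cdots\to C_n\to G_n(RG)\to G_n(R\otimes\Lambda)\to C_{n-1}\to\cdots\to G_0(R\otimes\Lambda)\to0.\]
The map $C_n\to G_n(RG)$ factors through the natural map $\bigoplus_pG_n(R\otimes\F_pG)\to G_n(RG)$.
\end{proposition}

\begin{proof}
\emph{Step 1: rational bimodules.} We view a $(\Q G,\Q G)$-bimodule as a representation of $G\times G$ by $(g,h)y=gyh^{-1}$. Let $Y^-$ be the free bimodule of rank $r$. By the hypothesis and Galois invariance, for large $r$ there is a bimodule $Y^+$ whose character is that of $Y^-$ plus
\[m\sum_{\chi,\psi}a_{\chi\psi}\,\chi\times\overline\psi.\]
By Lemma~\ref{triangular}(i), for $\sigma,\rho\in X(G)$ we have
\begin{equation}\label{blocks}
\begin{aligned}
e_\rho Y^+e_\rho&\cong e_\rho Y^-e_\rho\oplus(e_\rho\Q G)^m,\\
e_\sigma Y^+e_\rho&\cong e_\sigma Y^-e_\rho\qquad\text{if }\sigma\ne\rho\text{ and }|\ker\rho|\ge|\ker\sigma|.
\end{aligned}
\end{equation}

\emph{Step 2: lattices.} Put $t=u|G|$. Let $\sigma\in X(G)$, and let $p$ divide $t$ but not $u\omega_\sigma$. We claim that for large $r$ the bimodule $\Q_p\otimes e_\sigma Y^\pm$ contains a full $G\times G$-stable $\Z_p$-lattice that is projective as a right $\Z_pG$-module.

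By Lemma~\ref{special}(i), $e_\sigma\Z_pG$ is a product of matrix rings over valuation rings $W$ of fields $K=\Q_p(\chi)$, with $\chi$ a constituent of $\sigma$. Under Morita equivalence, the part of $\Q_p\otimes Y^-$ belonging to one factor corresponds to a free $KG$-module of rank $r\chi(1)$. For $Y^+$ the character of this module is increased by $m\sum_\psi a_{\chi\psi}\overline\psi$. By Lemma~\ref{triangular}(ii) and Theorem~\ref{projective}, for large $r$ the result is the character of a projective $WG$-module. This proves the claim. Fix an $r$ that works for all the finitely many pairs $(\sigma,p)$.

For each isomorphism class of simple $(\Q G,\Q G)$-bimodules choose a full $G\times G$-stable $\Z[1/t]$-lattice, taking $e_\rho\Z[1/t]G$ in $e_\rho\Q G$. Decompose $Y^\pm$ into simple bimodules and let $L^\pm$ be the direct sum of the chosen lattices. Then \eqref{blocks} also holds for $L^\pm$, with $\Z[1/t]G$ in place of $\Q G$.

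Let $J^\pm_\sigma\subset e_\sigma Y^\pm$ be the $\Z[1/u\omega_\sigma]$-lattice with $J_\sigma^\pm[1/t]=e_\sigma L^\pm$ whose completions at the remaining primes are those given by the claim. Checking at each prime, we see that $J_\sigma^\pm$ is an $(e_\sigma\Lambda,\Z G)$-bimodule and a projective right $\Z[1/u\omega_\sigma]G$-module. Hence $J^\pm=\bigoplus_\sigma J_\sigma^\pm$ is flat over $\Z G$, and $J^\pm\otimes_{\Z G}-$ is an exact functor from $RG$-modules to $R\otimes\Lambda$-modules.

\emph{Step 3: localization.} Both functors preserve modules killed by a power of $t$, and $\Lambda[1/t]=\Z[1/t]G$. Subtracting the maps induced by $J^-$ from those induced by $J^+$, we obtain a map of localization sequences
\[\begin{array}{ccccccc}
\cdots\to&T_n&\to&G_n(RG)&\to&G_n(R[1/t]G)&\to\cdots\\
&\downarrow{\scriptstyle\beta}&&\downarrow&&\downarrow{\scriptstyle\alpha}&\\
\cdots\to&T'_n&\to&G_n(R\otimes\Lambda)&\to&G_n(R[1/t]G)&\to\cdots
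\end{array}\]
By d\'evissage $T_n=\bigoplus_SG_n(R\otimes A_S)$, where $S$ runs over the simple modules whose characteristic $p$ divides $t$. The primes dividing $u$ contribute zero, and we discard them. By Lemma~\ref{special}(ii), $T'_n$ is the same sum over the non-exceptional $S$. Thus $T_n=T'_n\oplus C_n$.

We have $G_n(R[1/t]G)=\bigoplus_\rho G_n(R\otimes e_\rho\Z[1/t]G)$, and the $(\sigma,\rho)$-entry of $\alpha$ is the difference of the maps induced by the bimodules $e_\sigma L^\pm e_\rho$. If $X(G)$ is ordered by the size of the kernel, then $\alpha$ is triangular with multiplication by $m$ on the diagonal.

The same holds for the restriction of $\beta$ to $T'_n$. Indeed, $\beta$ respects the decomposition by primes. For $p$-special $\rho$ and $\sigma$, its entry
\[G_n(R\otimes e_\rho\Lambda/p)\to G_n(R\otimes e_\sigma\Lambda/p)\]
is the difference of the maps induced by the bimodules $J_\sigma^\pm\otimes_{\Z G}(e_\rho\Lambda/p)$. These are the reductions mod $p$ of $J_\sigma^\pm\otimes_{\Z G}e_\rho\Z_pG$, which by flatness are full lattices in $\Q_p\otimes e_\sigma Y^\pm e_\rho$. The composition factors of a reduction do not depend on the lattice. The reductions are semisimple, because $e_\sigma\Lambda/p$ and $e_\rho\Lambda/p$ are separable $\F_p$-algebras. So they satisfy \eqref{blocks}, with $e_\rho\Lambda/p$ in place of $e_\rho\Q G$.

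Now invert $m$. Then $\alpha$ and $\beta|_{T'_n}$ are isomorphisms, so $\beta$ is onto and its kernel projects isomorphically onto $C_n$. Since $\alpha$ is an isomorphism, the diagram gives a Mayer-Vietoris sequence
\[\cdots\to T_n\to T'_n\oplus G_n(RG)\to G_n(R\otimes\Lambda)\to T_{n-1}\to\cdots\]
with $T_{-1}=0$. As $\beta$ is onto, this sequence stays exact if we delete $T'_n$ and replace $T_n$ by $\ker\beta\cong C_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}, (c)$\Rightarrow$(a)]
It suffices to verify the hypothesis of Proposition~\ref{key} for $u=m=1$. By Lemma~\ref{schur}(ii) and (iii), we only have to show that the $p$-part of $m_{\Q(\chi)}(\psi)$ divides $a_{\chi\psi}$ when $\chi$ is $p$-special.

For $p$-special $\xi$ put $\Phi_\xi=\sum_\psi d_{\psi\xi}\psi$. Since $p\notin\pi(\chi)$, equation \eqref{decomp} gives $a_{\chi\psi}=\sum_\xi a_{\chi\xi}d_{\psi\xi}$, that is,
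\[\sum_\psi a_{\chi\psi}\psi=\sum_{\xi\ p\text{-special}}a_{\chi\xi}\Phi_\xi.\]
The map $\xi\mapsto\Phi_\xi$ is Galois equivariant, so $\Phi_\xi$ has values in $\Q(\xi)$. Let $c=|G|_{p'}$. By (c), the character $c\Phi_\xi$ is afforded over $\Q(\xi)$. Extend scalars to $\Q(\xi,\chi)$ and then restrict them to $\Q(\chi)$. This shows that the sum of the characters $c\Phi_\xi$ over an orbit of $\Gal(\overline\Q/\Q(\chi))$ is afforded over $\Q(\chi)$. The coefficient $a_{\chi\xi}$ is constant on each orbit. Hence $c\sum_\psi a_{\chi\psi}\psi$ is a difference of characters afforded over $\Q(\chi)$, and $m_{\Q(\chi)}(\psi)$ divides $c\,a_{\chi\psi}$.
\end{proof}

\section{A ring that detects Schur indices}

In this section we prove that (b) implies (c). Since (a) trivially implies (b), this will complete the proof of Theorem~\ref{A}. The coefficient ring is built from Jouanolou's affine replacement of a Severi-Brauer scheme.

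Let $\Delta$ be an Azumaya algebra of degree $N$ over a commutative ring $W$. The idempotents of reduced rank one in $\Delta$ form a smooth affine $W$-scheme $\operatorname{Spec}B$. Let $e\in B\otimes_W\Delta$ be the universal idempotent and let $P=(B\otimes_W\Delta)e$. Sending an idempotent to the left ideal it generates makes $\operatorname{Spec}B$ a torsor under a vector bundle over the Severi-Brauer scheme of left ideals of $\Delta$, and $P$ is the pull-back of the tautological ideal. If $\Delta=\End_W(V)$, then $P=V\otimes_W\cL$, where $\cL$ is the pull-back of $\cO(-1)$.

By homotopy invariance, Quillen's computation of the $K$-theory of Severi-Brauer varieties \cite[\S8]{Qu}, in its version with coefficients \cite{Pa}, \cite{MPW}, takes the following form.

\begin{theorem}[Quillen, Panin]\label{SB}
Suppose that $W$ is a field, and let $A$ be a separable $W$-algebra. Then $G_0(B\otimes_WA)$ is free on the classes of the modules $Y\otimes_{\Delta^{\otimes j}}P^{\otimes j}$, where $0\le j<N$ and $Y$ runs over the simple $A\otimes_W(\Delta^{\otimes j})^{op}$-modules. Here $P^{\otimes j}$ is formed over $B$.
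\end{theorem}

\begin{proof}[Proof of Theorem~\ref{A}, (b)$\Rightarrow$(c)]
Take first $R=\F_p$. By Lemma~\ref{special}(ii), the ranks of the two sides differ by the number of exceptional modules of characteristic $p$. So (b) implies that $\cE(G)$ is empty.

Suppose that the divisibility condition in (c) fails for $p,\chi,\psi$. Put $d=d_{\psi\chi}$ and $N=\psi(1)$. By Lemma~\ref{schur}(iii), $i(\chi,\psi)$ does not divide $d$. In particular $d\neq0$, so $\chi(1)\le N$, and $N\ge2$ because $i(\chi,\psi)\neq1$. Write
\[\Gamma=\varepsilon_p\Z_{(p)}G,\qquad\Gamma'=(1-\varepsilon_p)\Q G.\]
By Lemma~\ref{special}, $\Gamma$ is a separable $\Z_{(p)}$-algebra, and $\Gamma/p\Gamma$ is the quotient of $\F_pG$ by its radical.

\emph{Step 1: a criterion.} Let $R$ be a noetherian $\Z_{(p)}$-algebra, so that $R\otimes\Lambda=(R\otimes\Gamma)\times(R\otimes\Gamma')$. Restriction of scalars and localization give a sequence
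\[G_0(R\otimes\Gamma)\xrightarrow{\ \iota\ }G_0(RG)\to G_0(R\otimes\Gamma')\to0.\]
It is exact by the localization sequence for $p$, since the classes of $p$-torsion $RG$-modules lie in the image of $\iota$ and $G_0(R\otimes\Gamma)\to G_0(R[1/p]\otimes\Gamma)$ is onto.

Suppose that the outer groups are finitely generated and that the middle one is isomorphic to their direct sum. Comparing ranks shows that $\ker\iota$ is finite. Comparing the orders of the torsion subgroups then shows that $\ker\iota=0$. To contradict (b), it is therefore enough to find a commutative regular $R$ for which the outer groups are finitely generated and $\iota$ is not injective.

\emph{Step 2: the ring.} Over a number field the index is the least common multiple of the local indices. So $\Q(\chi,\psi)$ has a place $w$ at which the local index of $[\chi]-[\psi]$ does not divide $d$. By weak approximation and Krasner's lemma, $\Q(\chi,\psi)$ has an extension $F$ of degree $N+1$ with a place of local degree $1$ above $w$ and a prime $\fp\mid p$ of local degree $N$. Then $F_\fp$ splits $[\psi]$, while the index $i$ of $[\chi]-[\psi]$ over $F$ does not divide $d$.

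Let $W\subset F$ be the valuation ring of $\fp$, with uniformizer $\varpi$ and residue field $k$. Let $\Delta$ be a maximal $W$-order in $A_\psi$ containing the image of $G$. It is an Azumaya algebra, and $\Delta/\varpi\Delta=\End_k(V)$ for a $kG$-module $V$. The maximal order $W\otimes\Gamma$ has a factor belonging to $\chi$. Its reduction is $\End_k(V_\chi)$ for a simple $kG$-module $V_\chi$ of dimension $\chi(1)$. By \eqref{decomp}, $V_\chi$ occurs $d$ times in the semisimplification $V^{ss}$, which is a $k\otimes\Gamma$-module.

Let $B$ and $P$ be attached to $\Delta$ as above, so that $P/\varpi P=V\otimes_k\cL$. Define
\[R=B[x,y]/(xy-\varpi).\]
This ring is smooth over the regular ring $W[x,y]/(xy-\varpi)$, and so it is regular. It is free over $B$, with basis $1,x,y,x^2,y^2,\dots$.

\emph{Step 3: specialization.} Put $\Omega=B\otimes\Gamma$ and $\overline\Omega=\Omega/\varpi\Omega$. Consider the map
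\[\spe\colon G_0(\Omega)\to G_0(\overline\Omega),\qquad[E]\mapsto[E/\varpi E]-[\ker(\varpi\colon E\to E)].\]
It factors through $G_0(\Omega[1/\varpi])$. By Theorem~\ref{SB} over $k$, the group $G_0(\overline\Omega)$ is free on the classes $V'\otimes_k\cL^{\otimes j}$, with $V'$ a simple $k\otimes\Gamma$-module and $0\le j<N$. Let $\lambda\colon G_0(\overline\Omega)\to\Z$ be the coefficient of $V_\chi\otimes_k\cL$. We claim that $\lambda\circ\spe$ takes values in $i\Z$.

By Theorem~\ref{SB} over $F$, it suffices to consider $E=Y_0\otimes_{\Delta^{\otimes j}}P^{\otimes j}$, where $0\le j<N$ and $Y_0$ is a $(W\otimes\Gamma,\Delta^{\otimes j})$-lattice in a simple $(F\otimes\Gamma,A_\psi^{\otimes j})$-bimodule $Y$ over $F$. The lattice $Y_0$ is projective over $\Delta^{\otimes j}$, so $E$ has no $\varpi$-torsion. We have
\[E/\varpi E=V_Y\otimes_k\cL^{\otimes j},\qquad V_Y=Y_0\otimes_{\Delta^{\otimes j}}V^{\otimes j},\qquad\dim_kV_Y=N^{-j}\dim_FY.\]
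So $\lambda(\spe[E])=0$ unless $j=1$ and $Y$ is the simple $(A_\chi,A_\psi)$-bimodule. That bimodule has dimension $i\chi(1)N$, which gives $V_Y\cong V_\chi^{\oplus i}$. The claim follows.

The class $z=[V^{ss}\otimes_k\cL]$ has $\lambda(z)=d$. Hence $z$ is not in the image of $\spe$.

\emph{Step 4: the kernel of $\iota$.} Inverting $x$ in $R\otimes\Gamma$ gives the exact sequence
\[G_1(\Omega[x^{\pm1}])\xrightarrow{\ \partial\ }G_0(\overline\Omega[y])\to G_0(R\otimes\Gamma)\to G_0(\Omega[x^{\pm1}])\to0.\]
By the fundamental theorem \cite[\S6]{Qu}, $G_0(\overline\Omega[y])=G_0(\overline\Omega)$ and $G_0(\Omega[x^{\pm1}])=G_0(\Omega)$. Also $G_1(\Omega[x^{\pm1}])$ is generated by the image of $G_1(\Omega)$ and the classes of the automorphisms $x$ of $E[x^{\pm1}]$, for $\Omega$-modules $E$.

Classes of the first kind extend to $R\otimes\Gamma$ and are killed by $\partial$. The cokernel and the kernel of $x$ on $R\otimes_BE$ are obtained from those of $\varpi$ on $E$ by extending scalars to $\overline\Omega[y]$. So $\partial$ sends a class of the second kind to $\spe[E]$, up to sign. We obtain an exact sequence
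\[0\to\coker(\spe)\to G_0(R\otimes\Gamma)\to G_0(\Omega)\to0.\]
By Theorem~\ref{SB} the groups $G_0(\overline\Omega)$ and $G_0(\Omega[1/\varpi])$ are finitely generated. Hence so are $G_0(\Omega)$ and $G_0(R\otimes\Gamma)$. So is $G_0(R\otimes\Gamma')$, because $R\otimes\Gamma'=(B\otimes\Gamma')[x^{\pm1}]$.

By Step 3 the image $z'$ of $z$ in $G_0(R\otimes\Gamma)$ is non-zero. On the other hand, $G$ acts on $P_R=R\otimes_BP$ through $\Delta$, and $x$ is injective on $P_R$. Therefore
\[\iota(z')=[(V\otimes_k\cL)[y]]=[P_R/xP_R]=0\]
in $G_0(RG)$. By Step 1 this contradicts (b), and Theorem~\ref{A} is proved.
\end{proof}

\section{The computation for integer coefficients}

In this section we prove Theorem~\ref{B}. We use the following known results.
\begin{itemize}
\item For $n\ge1$ the transfer on $K_n$ of an extension of finite fields is onto (Quillen; see \cite[IV.1]{Wei}).
\item For $n\geq 1$ and a maximal ideal $\fp$ in a ring of algebraic integers $\cO$, the transfer $K_n(\cO/\fp)\to K_n(\cO)$ is zero (Bass-Milnor-Serre, Soul\'e; see \cite[V.6]{Wei}).
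\item The groups $G_n$ of a $\Z$-order in a semisimple $\Q$-algebra are finitely generated, and they are finite for even $n\ge2$ \cite[Chapter 7]{Ku}. By localization the same holds for $\Lambda$.
\end{itemize}
The next lemma is known for $\Z G$ (see \cite{Ke}, \cite{LaWe}). We include a proof that also covers $\Lambda$.

\begin{lemma}\label{vanishing}
Let $\Gamma$ be $\Z G$ or $\Lambda$. For every prime $p$ and every $n\ge1$, the map $G_n(\Gamma/p\Gamma)\to G_n(\Gamma)$ is zero.
\end{lemma}

\begin{proof}
Let $\cO=\Z[\zeta_{|G|}]$, let $\fp\mid p$ and let $k=\cO/\fp$. For a simple $\Gamma/p\Gamma$-module $S$ the field $\F_S$ embeds into $k$. Put $S'=S\otimes_{\F_S}k$. By d\'evissage and the surjectivity of the transfer, it suffices to show that $S'\otimes_k-$ induces the zero map $K_n(k)\to G_n(\Gamma)$.

This map depends only on the class of $S'$ in $G_0(k\otimes\Gamma)$. That class is an integral combination of classes $[L/\fp L]$ with $L$ a torsion-free $\cO\otimes\Gamma$-module. For $\Z G$ this is the surjectivity of the decomposition map \cite[\S16.1]{Se}, and for $\Lambda$ it follows from Lemma~\ref{special}(ii). The map induced by $L/\fp L$ is the transfer $K_n(k)\to K_n(\cO)$ followed by the map induced by $L\otimes_\cO-$. So it is zero.
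\end{proof}

\subsection{Degrees $n\ge2$}

Fix a prime $\ell$. Take $u=\ell$, and let $m$ be the largest divisor of $|G|^2$ prime to $\ell$. Now $\ell\in\pi(\chi)$ for every $\chi$, so Lemma~\ref{schur}(ii) shows that the hypothesis of Proposition~\ref{key} holds. We apply the proposition to $R=\Z[1/\ell]$ and localize the sequence at $\ell$. By Lemma~\ref{vanishing} it breaks into short exact sequences in degrees $n\ge2$.

In positive degrees the $K$-groups of finite fields of characteristic $\ell$ have order prime to $\ell$. So for $n\ge2$ replacing $\Z[1/\ell]$ by $\Z$ changes none of the three localized terms. We obtain an exact sequence
\[0\to G_n(\Z G)_{(\ell)}\to G_n(\Lambda)_{(\ell)}\to\bigoplus_{S\in\cE(G)}K_{n-1}(\F_S)_{(\ell)}\to0.\]
If $n$ is even, all these groups are finite, and the direct sum over $\ell$ is the sequence of Theorem~\ref{B}. If $n$ is odd, the third term vanishes. Then the finitely generated abelian groups $G_n(\Z G)$ and $G_n(\Lambda)$ are isomorphic at every prime, and hence isomorphic.

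\subsection{Degrees $0$ and $1$}

Here we take $u=1$ and let the matrix $(a_{\chi\psi})$ act on reduced norms. Adams operations were applied to class groups in a similar way by Cassou-Nogu\`es and Taylor \cite{CNT}. Consider the boundary maps
\begin{gather*}
\partial\colon K_1(\Q G)\to T=\bigoplus_pG_0(\F_pG),\\
\partial'\colon K_1(\Q G)\to T'=\bigoplus_pG_0(\Lambda/p\Lambda),
\end{gather*}
where $p$ runs over all primes. By Lemma~\ref{vanishing} their kernels are $G_1(\Z G)$ and $G_1(\Lambda)$. Since $K_0(\Q G)$ is free,
\begin{equation}\label{G0}
G_0(\Z G)\cong K_0(\Q G)\oplus\coker\partial,\qquad G_0(\Lambda)\cong K_0(\Q G)\oplus\coker\partial'.
\end{equation}
The group $\coker\partial$ is finite by a theorem of Swan \cite[\S39]{CuRe}.

For $x\in(\Q G)^\times$ let $x_\psi$ be its determinant in the representation $\psi$. By the theorems of Wang and Hasse-Schilling-Maass \cite[\S45]{CuRe}, this identifies $K_1(\Q G)$ with the group of Galois equivariant families $(x_\psi)_{\psi\in\Irr(G)}$ in $\overline\Q^\times$ such that $x_\psi>0$ for all symplectic $\psi$. Define
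\[\alpha(x)_\chi=\prod_\psi x_\psi^{a_{\chi\psi}}.\]
This family is Galois equivariant. Let us check that $\alpha(x)_\chi>0$ for symplectic $\chi$. Symplectic characters $\psi$ and pairs of non-real conjugate characters contribute positive factors. If $\psi$ is orthogonal, then $[\chi]$ and $[\chi]-[\psi]$ are non-trivial over $\mathbb R$. Hence $2\in\pi(\chi)$ and $a_{\chi\psi}$ is even, by Lemma~\ref{schur}(iii) and (ii). So $\alpha$ is an endomorphism of $K_1(\Q G)$. It is unipotent by Lemma~\ref{triangular}(i), and therefore bijective.

Identify $G_0(\F_pG)$ with the group of virtual Brauer characters fixed by $\Gal(\overline\Q_p/\Q_p)$. By Lemma~\ref{special}(ii), $G_0(\Lambda/p\Lambda)$ is the subgroup of those that are integral combinations of the $\chi^\circ$ with $\chi$ $p$-special. Thus $T=T'\oplus\Z^{\cE(G)}$. Define $\beta\colon T\to T'$ on the $p$-th summand by
\[\beta(\varphi)=\sum_{\chi\ p\text{-special}}\langle\varphi^{\pi(\chi)},\chi\rangle\,\chi^\circ.\]
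The formula makes sense for any class function on the $p$-regular elements, because $p\notin\pi(\chi)$. It is Galois equivariant and sends $\psi^\circ$ to $\sum_\chi a_{\chi\psi}\chi^\circ$. Since the $\psi^\circ$ generate the group of virtual Brauer characters, $\beta$ does take values in $T'$. On each summand of $T'$ it is unipotent. So $\beta$ is onto and $\ker\beta\cong\Z^{\cE(G)}$.

\begin{lemma}
We have $\beta\partial=\partial'\alpha$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation of $\overline\Q_p$ with $v(p)=1$. It suffices to show that the $p$-components of $\partial x$ and $\partial'x$ are
\[\sum_{\psi\in\Irr(G)}v(x_\psi)\psi^\circ\qquad\text{and}\qquad\sum_{\psi\ p\text{-special}}v(x_\psi)\psi^\circ.\]
We may assume that $x\in\Z G\cap(\Q G)^\times$, as such elements generate $K_1(\Q G)$. Then the $p$-component of $\partial x$ is $[\Z_pG/\Z_pGx]$.

Let $W$ be the valuation ring of $\Q_p(\zeta_{|G|})$ and let $c$ be its ramification index. Extending scalars to $W$ multiplies the Brauer character of a finite module by $c$. Let $f\in WG$ be a primitive idempotent belonging to an irreducible Brauer character $\varphi$. The multiplicity of $\varphi$ in $WG/WGx$ is the length of the $W$-module $fWG/fWGx$. This length equals
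\[c\,v\bigl(\det(x\mid fWG)\bigr)=c\sum_\psi d_{\psi\varphi}\,v(x_\psi),\]
where $d_{\psi\varphi}$ is the multiplicity of $\varphi$ in $\psi^\circ$. This proves the first formula. By Lemma~\ref{special}(iii), the same computation with $\varepsilon_pWG$ in place of $WG$ proves the second.
\end{proof}

The snake lemma now gives an exact sequence
\begin{equation}\label{snake}
0\to G_1(\Z G)\to G_1(\Lambda)\to\ker\beta\to\coker\partial\to\coker\partial'\to0.
\end{equation}
Since $\coker\partial$ is finite, the image of $G_1(\Lambda)$ has finite index in $\ker\beta$. It is therefore isomorphic to $\Z^{\cE(G)}=\bigoplus_SK_0(\F_S)$, which is the case $n=1$. The case $n=0$ follows from \eqref{G0} and \eqref{snake}. This completes the proof of Theorem~\ref{B}.

\section{Examples and counterexamples}

In this section we prove Theorem~\ref{C}. The simple summands of $\overline\F_p\otimes_{\F_p}S$ are Galois conjugate and have the same kernel as $S$. So the existence of exceptional modules may be tested over $\overline\F_p$.

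\begin{proof}[Proof of Theorem~\ref{C}]
(i) By Theorem~\ref{B} it suffices to find an exceptional module. The property $\cE(G)=\emptyset$ clearly passes to quotients. It also passes to a normal subgroup $H$. Indeed, by Clifford's theorem a simple $\F_pH$-module $S'$ is a summand of the restriction of a simple $\F_pG$-module $S$. Then $S'$ is projective for $H/(H\cap\ker S)$, and hence for $H/\ker S'$.

For non-solvable groups it therefore remains to treat a non-abelian simple group $G$. Let $p$ divide $|G|$. If $\cE(G)$ were empty, every non-trivial simple $\F_pG$-module would be projective. The projective cover of the trivial module would then have only trivial composition factors. So $G$ would act on it through a $p$-group, and hence trivially. This is impossible since $p$ divides $|G|$.

Next let $E$ be the extraspecial group of order $125$ and exponent $5$. Let $G=E\rtimes C_3$, where $C_3\subset\SL(2,\F_5)$ acts faithfully and fixes the center of $E$. A faithful simple $\overline\F_3E$-module has dimension $5$ and is determined by its central character. So it is $G$-stable, and it extends to $G$ because $G/E$ is cyclic. The extension is faithful, as $G$ has no normal subgroup of order $3$. It is not projective, as $3\nmid5$.

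(ii) We show that $\cE(G)$ is empty. Passing to a quotient, we have to prove that a faithful simple $\overline\F_pG$-module $V$ is projective. Let $A$ be maximal among the abelian subgroups containing $[G,G]$. Then $A$ is normal and equal to its own centralizer. Its Sylow $p$-subgroup acts trivially on $V$, so $p\nmid|A|$.

Let $I$ be the stabilizer in $G$ of a character of $A$ occurring in $V$. Since $I\supseteq[G,G]$ is normal, it fixes every character of $A$ occurring in $V$. Thus $[I,A]$ acts trivially on $V$, and $I=A$. By Clifford's theorem $V$ is induced from $A$, and so it is projective.

(iii) Let $G=C_3\rtimes C_4$ and $p=2$. The character $\chi$ of degree $2$ inflated from $S_3$ is rational and has $\omega_\chi=3$. The faithful irreducible character $\psi$ of degree $2$ is rational valued and symplectic, so $m_\Q(\psi)=2$. Both characters take the value $-1$ on elements of order $3$, so $d_{\psi\chi}=1$. Thus condition (c) of Theorem~\ref{A} fails, and so does (b).

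The groups of order less than $12$ are metabelian, so they have no exceptional modules. Their only non-trivial Schur index belongs to the character $\psi$ of degree $2$ of $Q_8$. There the only $2$-special character is the trivial one, and $d_{\psi1}=2$. So all these groups satisfy (c).

(iv) By \eqref{G0} and \eqref{snake}, it suffices to find $z\in\ker\beta$ with non-zero class in $G_0(\Z G)$. The torsion subgroup of $G_0(\Z G)$ is then strictly larger than that of $G_0(\Lambda)$.

Let $C=\{\pm1\}\times C_{59}\subset G$ and $\cO=\Z[\zeta_{59},1/118]$. A faithful character of $C$ makes $\cO$ a direct factor of $\Z[1/118]C$. Hence $\cO\otimes_{\Z C}-$ is exact, and taking determinants gives a homomorphism $\theta\colon G_0(\Z G)\to Cl(\cO)$.

The irreducible characters of $G$ that are non-trivial on $-1$ have degree $2$ and are faithful on $\SL(2,\F_3)$, so they are not $3$-special. Hence $-1$ acts trivially on all non-exceptional simple $\F_3G$-modules, and $\theta$ kills their classes.

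Let $\mathfrak P$ be a prime of $\cO$ above $3$. Let $S=\F_3^2\otimes\cO/\mathfrak P$, with the natural actions of the two factors of $G$. Since $\beta$ is bijective on $G_0(\Lambda/3\Lambda)$, there is $z_0\in G_0(\Lambda/3\Lambda)$ with $z=[S]-z_0\in\ker\beta$. Then $\theta(z)=\theta[S]=[\mathfrak P]^{-2}$.

To see that this class is non-trivial, take the norm to $K=\Q(\sqrt{-59})$. The reduced forms of discriminant $-59$ are $(1,1,15)$ and $(3,\pm1,5)$. So the class group of $K$ has order $3$ and is generated by either prime $\fp$ above $3$. It does not change when $118$ is inverted, because $2$ is inert and the prime above $59$ is principal. The order of $3$ modulo $59$ is $29$. Therefore the norm of $\mathfrak P^2$ is $\fp^{58}$, whose class is non-trivial.
\end{proof}

\section{Concluding remarks}

Let $s$ be the least common multiple of the Schur indices of $G$ over $\Q$. The hypothesis of Proposition~\ref{key} always holds for $u=1$ and $m=s^2$. So after inverting $s$, its long exact sequence corrects the conjecture for every finite group and every noetherian ring. Theorem~\ref{C}(iii) shows that this inversion cannot be omitted in general.

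If $s=1$, as for the symmetric groups, nothing has to be inverted, and the full conjecture for $G$ is equivalent to $P(G)=R(G)$. For example, it holds for $A_4$, for $S_4$ and for all dihedral groups.

In \cite{Sem1} the group $\SL(2,\F_3)$ is described as the smallest counterexample. All groups of order less than $24$ are metabelian, so Theorem~\ref{C}(ii) confirms this for $R=\Z$. For arbitrary coefficients the smallest order is $12$.

We have not addressed the question, raised in \cite{Sem1}, whether a different choice of the numbers $\omega_\rho$ gives a direct sum formula for $G_n(\Z G)$ when $\cE(G)$ is not empty.

\begin{thebibliography}{KMRT}

\bibitem[CNT]{CNT} Ph. Cassou-Nogu\`es and M. J. Taylor, \emph{Op\'erations d'Adams et groupe des classes d'alg\`ebre de groupe}, J. Algebra 95 (1985).

\bibitem[CR]{CuRe} C. W. Curtis and I. Reiner, \emph{Methods of representation theory}, Vol. II, Wiley, 1987.

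\bibitem[HTW]{HTW} I. Hambleton, L. R. Taylor and E. B. Williams, \emph{On $G_n(RG)$ for $G$ a finite nilpotent group}, J. Algebra 116 (1988), 466--470.

\bibitem[Ke]{Ke} M. E. Keating, \emph{$G_1$ of integral group rings}, J. London Math. Soc. (2) 14 (1976).

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem[Ku]{Ku} A. Kuku, \emph{Representation theory and higher algebraic $K$-theory}, Chapman \& Hall/CRC, 2007.

\bibitem[LW]{LaWe} R. C. Laubenbacher and D. L. Webb, \emph{On $SG_n$ of orders}, J. Algebra 133 (1990).

\bibitem[Le]{Le} H. W. Lenstra, \emph{Grothendieck groups of abelian group rings}, J. Pure Appl. Algebra 20 (1981).

\bibitem[MPW]{MPW} A. S. Merkurjev, I. A. Panin and A. R. Wadsworth, \emph{Index reduction formulas for twisted flag varieties I}, $K$-Theory 10 (1996).

\bibitem[Pa]{Pa} I. A. Panin, \emph{On the algebraic $K$-theory of twisted flag varieties}, $K$-Theory 8 (1994).

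\bibitem[Qu]{Qu} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem[Re]{Re} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[Sem1]{Sem1} J. Semikina, \emph{A solvable counterexample to the Hambleton-Taylor-Williams Conjecture}, arXiv:1610.01510.

\bibitem[Sem2]{Sem2} I. Semikina, \emph{$G$-theory of group rings for finite groups}, Dissertation, Universit\"at Bonn, 2018.

\bibitem[Ser]{Se} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem[We1]{We1} D. L. Webb, \emph{The Lenstra map on classifying spaces and $G$-theory of group rings}, Invent. Math. 84 (1986).

\bibitem[We2]{We2} D. L. Webb, \emph{$G$-theory of group rings for groups of square-free order}, $K$-Theory 1 (1987).

\bibitem[We3]{We3} D. L. Webb, \emph{Higher $G$-theory of nilpotent group rings}, J. Algebra 116 (1988).

\bibitem[WY]{WeY} D. Webb and D. Yao, \emph{A simple counterexample to the Hambleton-Taylor-Williams conjecture}, $K$-Theory 7 (1993).

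\bibitem[Wei]{Wei} C. A. Weibel, \emph{The $K$-book}, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
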